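\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\H{{\mathcal H}}
\def\O{{\mathcal O}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\one{{\mathbf 1}}
\def\sgn{{\rm sgn}}
\def\Ext{{\rm Ext}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}

\begin{document}

\title[Lattice types of Hecke algebras]
{A $q$--analogue of Jones's theorem on lattice types for Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Hecke algebra of a finite Coxeter group over a
complete discrete valuation ring of good residue characteristic has
finitely many indecomposable lattices. In every characteristic, we
determine when its trivial lattice is periodic.
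\end{abstract}

\maketitle

\section{Introduction}

Let $\O$ be a complete discrete valuation ring with prime element $\pi$,
valuation $\nu$, fraction field $K$, and residue field $k$ of
characteristic $p\ge0$. An {\sf order} is an $\O$--algebra, and a
{\sf lattice} is a module over it, which is $\O$--free of finite rank.
An order has {\sf finite lattice type} if its indecomposable lattices
fall into finitely many isomorphism classes. For group rings there is the
following theorem of Jones, which builds on work of Heller and Reiner.

\begin{theorem}{\cite{HR}\cite{Jo}}
For a finite group $G$, the order $\Z_pG$ has finite lattice type if and
only if the Sylow $p$--subgroups of $G$ are cyclic of order at most $p^2$.
\end{theorem}

Over ramified rings the answer depends also on $\nu(p)$; see Jacobinski
\cite{Ja}.

We consider the same problem for Hecke algebras. Let $(W,S)$ be a finite
Coxeter system and $q\in\O^\times$. We write $\H=\H_q(W)$ for the Hecke
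algebra over $\O$ with basis $T_w$ $(w\in W)$ and quadratic relations
$(T_s-q)(T_s+1)=0$. If $d_1,d_2,\dots$ are the degrees of $W$, then its
Poincar\'e polynomial is
\[
P_W(x)=\sum_{w\in W}x^{\ell(w)}=\prod_i[d_i]_x,\qquad
[d]_x=1+x+\dots+x^{d-1}.
\]

Over a field and for $q\ne1$, Uno conjectured that a Hecke algebra has
finite representation type exactly when $q$ is at most a simple root of
$P_W(x)$. He proved this in type $A$ \cite{U}, and Ariki--Mathas \cite{AM}
and Ariki \cite{A} treated the other classical types. These results do not
decide the lattice type, which is not determined by $k\otimes\H$. On the
integral side, Geck \cite{G} described the blocks of defect one by Brauer
trees. Roggenkamp \cite{Ro1,Ro2} studied such blocks, and their
Cohen--Macaulay modules, over two dimensional base rings. We know of no
earlier determination of the lattice type of $\H_q(W)$ for general $q$,
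even for the symmetric groups.

To state the answer, put $a=\nu(P_W(q))$. If $a>0$, we need two further
integers.
\begin{itemize}
\item $e\ge2$ is the least integer with $[e]_q\in\pi\O$. Thus
$[d]_q\in\pi\O$ if and only if $e\,|\,d$.
\item $c\ge1$ is the least rank of a parabolic subgroup $W_J$ with
$P_{W_J}(q)\in\pi\O$, that is, of one which has a degree divisible by $e$.
\end{itemize}
There are no {\sf bad primes} in type $A$. The bad primes are $2$ for
$B_n,D_n$; $2,3$ for $F_4,E_6,E_7$; $2,5$ for $H_3$; $2,3,5$ for
$E_8,H_4$; and the prime divisors of $m$ for $I_2(m)$ with $m\ge4$. We call
$p$ {\sf good} if it is bad for no component of $W$. In particular, $0$ is
good.

\begin{theorem}{\bf (Main Theorem)}
\label{main}
Assume that $p$ is good for $W$. Then $\H_q(W)$ has finite lattice type if
and only if either $a=0$, or $0<a<\infty$ and both of the following hold.
\begin{itemize}
\item[(1)] Exactly one of the degrees $d_i$ is divisible by $e$.
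\item[(2)] $(c-1)(a-2)\le1$.
\end{itemize}
\end{theorem}

We do not assume that $K$ or $k$ is a splitting field, and $K$ may have
positive characteristic. For symmetric groups we have $c=e-1$, and there is
no restriction on $\O$ at all.

\begin{corollary}
$\H_q(A_{n-1})$ has finite lattice type if and only if either $a=0$, or
$0<a<\infty$, $n<2e$ and $(e-2)(a-2)\le1$.
\end{corollary}

The necessity of (1) is proved without case analysis. It follows from the
next theorem, which is an analogue of the Artin--Tate criterion for
periodic group cohomology \cite[XII.11]{CE}. Let $\one$ be the rank one
lattice given by $T_s\mapsto q$. A lattice $M$ is {\sf periodic} if
$\Omega^NM\simeq M$ for some $N\ge1$, where $\Omega M$ is the kernel of a
projective cover of $M$.

\begin{theorem}
\label{periodic}
Let $p$ be arbitrary and $0<a<\infty$. Then $\one$ is periodic if and only
if $\nu(P_{W_J}(q))=a$ for some $J\subset S$ with $|J|=c$. In this case its
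least period is $2c$.
\end{theorem}

We remark that Theorem \ref{main} fails for bad $p$; see Remark \ref{bad}.
For such $p$ we prove only the necessary condition of Corollary
\ref{necessary}.

\section{Reduction to the case of defect one}

Let $\Lambda$ be an order such that $k\otimes\Lambda$ is self--injective,
for example the symmetric order $\H$. By \cite{Bu}, the stable category of
$\Lambda$--lattices is the quotient of $D^b({\rm mod}\,\Lambda)$ by the
perfect complexes. For $j\ge1$, the stable morphisms $M\to N[j]$ are the
elements of $\Ext^j(M,N)$.

The following facts are standard. Part (2) is the counterpart for lattices
of the bound on complexity used in \cite[\S2]{A}.

\begin{lemma}
\label{basic}
Let $\Lambda$ be an order.
\begin{itemize}
\item[(1)] If $\Lambda$ has finite lattice type, then $K\otimes\Lambda$ is
semisimple.
\item[(2)] If $\Lambda$ is symmetric and has finite lattice type, then all
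its non--projective indecomposable lattices are periodic.
\item[(3)] Let $\O'$ be a finite unramified extension of $\O$. Then
$\Lambda$ has finite lattice type if and only if $\O'\otimes\Lambda$ does.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Suppose that $X$ is a lattice such that $K\otimes X$ is not projective.
The class $\xi\in\Ext^1(X,\Omega X)$ of the projective cover is not
torsion, so $Y=\xi\,\End(X)$ has positive rank. If $E_i$ is the middle term
of $\pi^i\xi$, then $Y/\pi^iY$ embeds in $\Ext^1(X,E_i)$. Thus the torsion
of $\Ext^1(X,E)$ has unbounded exponent as $E$ runs through the
indecomposable lattices, and there are infinitely many of them.

(2) $\Omega$ permutes the non--projective indecomposable lattices.

(3) A $\Lambda$--lattice $M$ is a summand of the restriction of
$\O'\otimes M$. As $\O'$ is separable over $\O$, an
$\O'\otimes\Lambda$--lattice $N$ is a summand of $\O'\otimes_\O N$. Now
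apply the Krull--Schmidt theorem.
\end{proof}

For $J\subset S$ we write $\H_J$ for the parabolic subalgebra, $\Ext_J$ for
$\Ext$ over $\H_J$, and $P_J=P_{W_J}(q)$. Note that $P_J$ divides $P_S$.
Let $\sgn$ be the lattice given by $T_s\mapsto-1$. The automorphism
$\alpha:T_s\mapsto q-1-T_s$ interchanges $\one$ and $\sgn$.

The maps $\one\to\H_J$ are given by the multiples of
$\sum_{w\in W_J}T_w$. Hence the stable endomorphism ring of $\one$ over
$\H_J$ is $\O/P_J\O$. In particular, $\one$ is projective over $\H_J$ if
and only if $P_J$ is a unit, and $P_J$ annihilates $\Ext_J^j(\one,N)$ for
$j\ge1$.

Until the end of the proof of Theorem \ref{periodic} we assume that
$0<a<\infty$. Then no $P_J$ is zero, and in particular $q\ne-1$.

Let $I\subset S$ with $r=|I|\ge1$, and order $I$ totally. Put
\[
C_i=\bigoplus_{J\subset I,\ |J|=r-1-i}\H_I\otimes_{\H_J}\one
\qquad(0\le i\le r-1).
\]
We regard $J$ as the simplex with vertex set $I\setminus J$. The natural
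surjections, with simplicial signs, make $C$ a complex. This is the
$q$--analogue of the Coxeter complex, and by \cite{Ma} (see also
\cite{LS}) the sequence
\begin{equation}
\label{coxeter}
0\to\sgn\to C_{r-1}\to\dots\to C_0\xrightarrow{\ \eta\ }\one\to0
\end{equation}
is exact. The first map sends $1$ to $\sum_{w\in W_I}(-q)^{-\ell(w)}T_w$,
and it defines a morphism $\iota:\sgn[r-1]\to C$. For a lattice $N$ we
obtain an exact sequence
\begin{equation}
\label{long}
\Ext_I^{j-r}(\sgn,N)\to\Ext_I^j(\one,N)\to\Ext_I^j(C,N)
\xrightarrow{\ \iota^*\ }\Ext_I^{j-r+1}(\sgn,N).
\end{equation}
By Frobenius reciprocity there is also a spectral sequence
\begin{equation}
\label{spectral}
E_1^{i,j}=\bigoplus_{J\subset I,\ |J|=r-1-i}\Ext_J^j(\one,N)
\ \Longrightarrow\ \Ext_I^{i+j}(C,N)\qquad(i,j\ge0).
\end{equation}
The composite $\Ext_I^j(\one,N)\to\Ext_I^j(C,N)\to E_1^{0,j}$ is given by
restriction.

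\begin{lemma}
\label{low degree}
Let $I$ be a non--empty subset of $S$.
\begin{itemize}
\item[(1)] $\Ext_I^j(\one,\sgn)=\Ext_I^j(\sgn,\one)=0$ for $j<c$.
\item[(2)] If $|I|=c+1$, then restriction embeds $\Ext_I^c(\sgn,\one)$ in
$\bigoplus_J\Ext_J^c(\sgn,\one)$.
\item[(3)] $\Ext_I^j(\one,\one)=0$ for $0<j<2c$.
\item[(4)] Restriction embeds $\Ext_I^{2c}(\one,\one)$ in
$\bigoplus_J\Ext_J^{2c}(\one,\one)$.
\end{itemize}
Both sums are over the subsets $J\subset I$ with $|J|=c$.
\end{lemma}
\begin{proof}
We use induction on $r=|I|$. Twisting by $\alpha$, it suffices to prove (1)
and (2) for $\Ext(\one,\sgn)$. We have $\Hom_I(\one,\sgn)=0$ since
$q\ne-1$. If $r<c$, then $\one$ is projective and nothing remains to be
shown. Let $r\ge c$.

Take $N=\sgn$ in \eqref{spectral}. The rows $0<j<c$ vanish by induction,
and the row $j=0$ consists of the single term $E_1^{r-1,0}=\O$. Hence
$\Ext_I^j(C,\sgn)$ is torsion--free for $j<c$. For $0<j<c$, the torsion
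module $\Ext_I^j(\one,\sgn)$ embeds in it by \eqref{long}. This proves (1).

If $r=c+1$, then the torsion module $\Ext_I^c(\one,\sgn)$ still embeds in
$\Ext_I^c(C,\sgn)$. The kernel of $\Ext_I^c(C,\sgn)\to E_1^{0,c}$ is
$E_\infty^{c,0}=\O$, which is torsion--free. This proves (2).

Now take $N=\one$. The row $j=0$ is the cochain complex of a simplex, so
$E_2^{i,0}=0$ for $i>0$. The rows $0<j<2c$ vanish by induction. Therefore
\begin{equation}
\label{sphere}
\Ext_I^j(C,\one)=0\quad(0<j<2c),\qquad
\Ext_I^{2c}(C,\one)\simeq E_2^{0,2c}.
\end{equation}
By (1), the first term of \eqref{long} is zero if $j<2c$, and also if
$j=2c$ and $r>c$. This gives (3). For $r>c$ it shows that
$\Ext_I^{2c}(\one,\one)$ embeds in $E_1^{0,2c}$, and (4) follows by
induction. For $r=c$, (4) is trivial.
\end{proof}

Suppose that $|J|=c$. Splicing \eqref{coxeter} for $J$ with its twist by
$\alpha$, we obtain a class $\gamma_J\in\Ext_J^{2c}(\one,\one)$. The middle
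terms are projective, so $\gamma_J$ is an isomorphism in the stable
category. A change in the ordering of $J$ multiplies the two halves by the
same sign. Hence $\gamma_J$ does not depend on the ordering, and it is
preserved by isomorphisms of Coxeter systems.

\begin{proposition}
\label{gluing}
For each $I\subset S$ there is a unique
$\gamma_I\in\Ext_I^{2c}(\one,\one)$ which restricts to $\gamma_J$ for all
$J\subset I$ with $|J|=c$.
\end{proposition}
\begin{proof}
Uniqueness is Lemma \ref{low degree}(4). We prove existence by induction on
$r=|I|$, and we may assume that $r>c$. By uniqueness, the classes
$\gamma_{I'}$ for the maximal proper subsets $I'$ of $I$ agree on
intersections. Thus they define an element $\xi\in\Ext_I^{2c}(C,\one)$ by
\eqref{sphere}. In view of \eqref{long}, we have to show that
\[
\xi\iota\in\Ext_I^{2c-r+1}(\sgn,\one)
\]
is zero. If $r\ge c+2$, this group vanishes by Lemma \ref{low degree}(1).

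Let $r=c+1$, and fix $J\subset I$ with $|J|=c$. By Lemma
\ref{low degree}(2), it is enough to show that $\xi\iota=0$ in the stable
category of $\H_J$. The Mackey formula gives
\[
\H_I\otimes_{\H_{J'}}\one=\bigoplus_d\H_JT_d\otimes1,\qquad
\H_JT_d\otimes1\simeq\H_J\otimes_{\H_{J\cap dJ'd^{-1}}}\one,
\]
where $d$ runs through the shortest representatives of
$W_J\backslash W_I/W_{J'}$. Such a summand of $C$ is projective unless
$dJ'd^{-1}=J$. This condition says that $dW_{J'}$ is a vertex of the
Coxeter complex of $W_I$ fixed by $W_J$. The fixed space of $W_J$ in the
reflection representation of $W_I$ is a line, so there are exactly two such
vertices. We write them as $W_J$ and $dW_{J^*}$.

Define $\H_J$--maps $i_1,i_2:\one\to C_0$ by
\[
i_1(1)=1\otimes1\in\H_I\otimes_{\H_J}\one,\qquad
i_2(1)=q^{-\ell(d)}T_d\otimes1\in\H_I\otimes_{\H_{J^*}}\one.
\]
The cokernel of the inclusion $(i_1,i_2):\one\oplus\one\to C$ is a bounded
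complex of projective $\H_J$--modules. So, in the stable category, we may
write $\iota=i_1u_1+i_2u_2$. Since $\eta i_1=\eta i_2=1$ and $\eta\iota=0$,
we have $u_2=-u_1$. Thus
\[
\xi\iota=(\xi i_1-\xi i_2)u_1.
\]

By construction, $\xi i_1=\gamma_J$. Let $\theta:\H_J\to\H_{J^*}$ be the
isomorphism $T_s\mapsto T_{d^{-1}sd}$. As $hT_d=T_d\theta(h)$ for
$h\in\H_J$, multiplication by $T_d$ is a natural isomorphism
$\theta^*{\rm Res}_{J^*}\to{\rm Res}_J$. On $\one$ it is the scalar
$q^{\ell(d)}$. Hence $\xi i_2=\theta^*\gamma_{J^*}=\gamma_J$, and
$\xi\iota=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Suppose that $\Omega^N\one\simeq\one$, and choose a stable isomorphism
$u:\one\to\one[2cN]$. Then $\gamma_S^N=\lambda u$ for some $\lambda\in\O$.
Restrict to a subset $J$ with $|J|=c$ and $P_J\in\pi\O$. There $\one$ is
stably non--zero, and both $\gamma_J^N$ and $u$ are isomorphisms. So
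$\lambda$ is a unit. Therefore $\gamma_S$ is a stable isomorphism, and
\[
\Ext_S^{2c}(\one,\one)\simeq\O/\pi^a\O.
\]
By Lemma \ref{low degree}(4), we get $a\le\nu(P_J)$ for some $J$ with
$|J|=c$. Equality holds because $P_J$ divides $P_S$. We have also shown
that $2c$ is a period, and Lemma \ref{low degree}(3) excludes smaller ones.

Conversely, suppose that $|J|=c$ and $\nu(P_J)=a$. Define
$\one\to\H\otimes_{\H_J}\one$ by $1\mapsto\sum_dT_d\otimes1$, where $d$
runs through the shortest representatives of $W/W_J$. Its composite with
the natural surjection onto $\one$ is the unit $P_S/P_J$. So $\one$ is a
summand of $\H\otimes_{\H_J}\one$. Inducing $\gamma_J$, we see that
$\Omega^{2c}$ permutes the non--projective indecomposable summands of this
lattice. Hence $\one$ is periodic.
\end{proof}

\begin{corollary}
\label{necessary}
Let $p$ be arbitrary. If $\H$ has finite lattice type and $a>0$, then
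$a<\infty$ and exactly one degree of $W$ is divisible by $e$.
\end{corollary}
\begin{proof}
By Lemma \ref{basic}(1), $K\otimes\one$ is projective, so $a<\infty$. By
Lemma \ref{basic}(2) and Theorem \ref{periodic}, $P_S/P_J$ is a unit for
some $J$ with $|J|=c$.

The number of degrees divisible by $e$ is the multiplicity of the
cyclotomic polynomial $\Phi_e$ in $P_W(x)$. Since $\Phi_e(q)\in\pi\O$, this
equals its multiplicity in $P_{W_J}(x)$, which is positive. Now we use
Solomon's identity \cite[1.11]{Hu}
\[
\sum_{I\subsetneq J}(-1)^{|I|}\frac{P_{W_J}(x)}{P_{W_I}(x)}
=x^{\ell(w_J)}-(-1)^c,
\]
where $w_J$ is the longest element of $W_J$. By the definition of $c$, no
denominator is divisible by $\Phi_e$. The right hand side has no repeated
complex root. Thus $\Phi_e^2$ does not divide $P_{W_J}(x)$.
\end{proof}

\section{Blocks of defect one}

Let $R$ be a domain, $0\ne f\in R$ and $n\ge1$. For $0\le i\le n$, let
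$V_i$ be the free $R$--module with basis indexed by
$\{i,i+1\}\cap\{1,\dots,n\}$. The {\sf Brauer line order} $\Lambda_n(R,f)$
consists of the tuples $(X_i)\in\prod_{i=0}^n\End_R(V_i)$ such that
\[
(X_i)_{i+1,i}\equiv0\quad(0<i<n),\qquad
(X_{j-1})_{jj}\equiv(X_j)_{jj}\quad(1\le j\le n)
\]
modulo $f$. Over a field in which $f$ becomes zero, it gives the Brauer
tree algebra of a line with $n$ {\sf edges} and no exceptional vertex.

In this section $p$ is good. We need the following facts from \cite{GP}.
\begin{itemize}
\item[(a)] Let $K_W$ be the field of character values of $W$. The generic
Hecke algebra with parameter $x$ is split semisimple over $K_W(\sqrt x)$.
The square root is not needed in types $A$ and $I_2(m)$
\cite[\S8.3, \S9.3, \S10.1]{GP}.
\item[(b)] The symmetrizing trace $\tau(T_w)=\delta_{w,1}$ equals
$\sum_\chi\chi/\sigma_\chi$, where the $\sigma_\chi$ are the Schur
elements. Both $\sigma_\chi$ and $P_W(x)/\sigma_\chi$ lie in
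$K_W[x^{\pm1}]$, and their coefficients are integral at all good primes.
See the formulas in \cite[\S8.3, \S10.5, Appendix E]{GP}.
\item[(c)] Over any ring, with invertible parameter, a trace function is
constant on the $T_w$ with $w$ of minimal length in a given conjugacy
class, and it is determined by these values \cite[\S8.2]{GP}.
\end{itemize}
Every element of $W$ is conjugate to its inverse. So (c) implies that trace
functions are invariant under the anti--involution $T_w^*=T_{w^{-1}}$.

We first lift $\H$ to a regular local ring. If $p>0$, let $\O_0$ be a Cohen
ring of $k$. If $p=0$, let $\O_0=k$. By the Cohen structure theorem there
is a local homomorphism $\O_0\to\O$ inducing the identity of $k$. Choose
$q_0\in\O_0$ lifting the residue class $\bar q$ of $q$, with $q_0=1$ if
$\bar q=1$. Put
\[
R=\O_0[[t]],\qquad x=q_0+t,\qquad f=P_W(x).
\]
Let $\m$ be the maximal ideal of $R$, and $\H_R$ the Hecke algebra over $R$
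with parameter $x$. The homomorphism $R\to\O$ with $x\mapsto q$ gives
$\H=\O\otimes_R\H_R$.

By Lemma \ref{basic}(3) we may replace $\O$ by a finite unramified
extension, which does not change $a$, $e$ or $c$. Good primes are
unramified in $K_W$, so we may assume that $\O_0$ contains the integers of
$K_W$. If $p\ne2$, we may assume that $x$ is a square in $R$. If $p=2$,
only components of types $A$ and $I_2(m)$ occur. Thus $\H_R$ is split
semisimple over the fraction field of $R$, and each $\sigma_\chi$ divides
$f$ in $R$. If $a>0$, then $\bar q$ is a root of unity, so $k\otimes\H$ is
defined over a perfect subfield of $k$. In this case we may and do assume
that $k$ splits $k\otimes\H$.

Suppose now that exactly one degree $d$ of $W$ is divisible by $e$. Then
$d/e$ is invertible in $k$ by Lemma \ref{degrees} in the Appendix. Since
$[d]_x=[e]_x[d/e]_{x^e}$, the element $f$ is a unit multiple of $[e]_x$. If
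$\bar q\ne1$, then $\bar q$ is a simple root of the polynomial $[e]$ over
$k$. If $\bar q=1$, then $e=p$ and the power series $[e]_x$ has constant
term $p$. In both cases $f\in\m\setminus\m^2$, and in particular $f$ is a
prime element of $R$.

The next result is a version of the structure theorems of Geck \cite{G} and
Roggenkamp \cite{Ro2}. We give a proof which covers all the groups and
rings that we need.

\begin{proposition}
\label{blocks}
If $a=0$, then $\H_R$ is a product of matrix algebras over $R$. If $a>0$
and exactly one degree of $W$ is divisible by $e$, then each block of
$\H_R$ is Morita equivalent to $R$ or to some $\Lambda_n(R,f)$.
\end{proposition}
\begin{proof}
As $R$ is regular local of dimension at most $2$, reflexive $R$--modules
are free. So each irreducible character $\chi$ is afforded by an $R$--free
module $V_\chi$. We have $\H_R\subset\prod_\chi\End_R(V_\chi)$. Taking
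duals with respect to $\tau$, we get
$\prod_\chi\sigma_\chi\End_R(V_\chi)\subset\H_R$. Hence $\End_R(V_\chi)$ is
a block whenever $\sigma_\chi$ is a unit. This settles the case $a=0$.

In the other case we remove these blocks, and write $H\subset\Gamma$ for
the inclusion that remains. The remaining $\sigma_\chi$ are unit multiples
of $f$, so $f\Gamma\subset H$.

We first show that each simple $H$--module $E$ occurs exactly twice as a
composition factor of $\bigoplus_\chi k\otimes V_\chi$. Call the
multiplicity $m_E$. It is positive, since a non--zero idempotent of
$\Gamma$ has non--zero reduction. Choose a quotient $D$ of $R$ which is a
discrete valuation ring with prime element $f$. Then $D\otimes H$ is a
self--dual lattice between $D\otimes\Gamma$ and $f(D\otimes\Gamma)$. Hence
its image $B$ in $k\otimes\Gamma$ satisfies $B=B^\perp$ for the
non--degenerate form
\[
(X,Y)\mapsto\sum_\chi(f/\sigma_\chi)\,{\rm tr}(X_\chi Y_\chi).
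\]
Choose a composition series of each $k\otimes V_\chi$, and let
$\mathfrak p$ be the subalgebra of $k\otimes\Gamma$ stabilizing these
flags. Its radical is $\mathfrak n=\mathfrak p^\perp$. From
$B\subset\mathfrak p$ we get $\mathfrak n\subset B$. So $B/\mathfrak n$ is
its own orthogonal complement in
$\mathfrak p/\mathfrak n=\prod_E\End_k(E)^{m_E}$. But $B/\mathfrak n$ is
the product of the diagonal copies of the algebras $\End_k(E)$. Comparing
dimensions in each factor, we find that $m_E=2$.

Thus we have a graph whose vertices are the $\chi$ and whose edges are the
$E$. Its connected components correspond to the blocks of $H$. A component
with $n$ edges has at most $n+1$ vertices. The reduction of the
corresponding block is not semisimple, as its diagonal Cartan invariants
are at least $2$. So it carries $n+1$ linearly independent trace functions,
namely its irreducible characters and $\tau$. On the other hand, (c) shows
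that the space of trace functions on $k\otimes\H_R$ has dimension at most
$|{\rm Irr}\,W|$. Hence every component with $n$ edges has exactly $n+1$
vertices, and is a tree.

Choose orthogonal primitive idempotents $\epsilon_E\in H$, one for each
edge. If $E$ meets $\chi$, then $\epsilon_EV_\chi$ is free of rank one, and
we fix a basis of it. For distinct edges $E,E'$ at $\chi$, the free module
$\epsilon_EH\epsilon_{E'}$ is then identified with a principal ideal of $R$
containing $f$. So it equals $f^{m(E,E')}R$ with $m(E,E')\in\{0,1\}$. The
self--duality of $H$ gives
\[
m(E,E')+m(E',E)=1.
\]

Suppose that three edges $E_1,E_2,E_3$ meet at $\chi$. The values of $\chi$
on $\epsilon_{E_1}H\epsilon_{E_2}H\epsilon_{E_3}H$ generate the ideal
$f^mR$, where
\[
m=m(E_1,E_2)+m(E_2,E_3)+m(E_3,E_1).
\]
For the reverse order we get $f^{3-m}R$. These ideals depend only on the
conjugacy classes of the idempotents. Now $\chi$ is $*$--invariant. So are
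the characters of the simple modules, whence $\epsilon_E^*$ is conjugate to
$\epsilon_E$. Applying $*$, we obtain $m=3-m$, which is absurd. Therefore
each tree is a line.

Finally, $\epsilon_EH\epsilon_E$ is a local subring of $R\times R$ which is
free of rank two and contains $fR\times fR$. As $1$ is part of a basis, it
equals $R(1,1)+R(0,g)$ for a non--unit $g$ dividing $f$. So it consists of
the pairs which are congruent modulo $f$. Number the edges of a line
consecutively. After conjugating by a diagonal matrix at each inner vertex,
we may assume that $m(E_{i+1},E_i)=1$. The basic algebra of the block is
then $\Lambda_n(R,f)$.
\end{proof}

\begin{corollary}
\label{edges}
Suppose that $0<a<\infty$ and that exactly one degree of $W$ is divisible
by $e$. Then each block of $\H$ is Morita equivalent to $\O$ or to some
$\Lambda_n(\O,\pi^a)$. For the block of $\one$ we have $n=c$. If $c\le2$,
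then $n\le c$ for all blocks.
\end{corollary}
\begin{proof}
The first statement follows by base change. The last is Lemma \ref{small}
in the Appendix.

The lattice $\one$ is not projective and has rank one, so it corresponds to
$V_0$ or $V_n$. For $0<i<n$, let $V_i'\subset V_i$ consist of the vectors
whose coordinate $i+1$ is divisible by $\pi^a$. Put $V_0'=V_0$ and
$V_n'=V_n$. The $j$th indecomposable projective lattice is an extension of
$V_{j-1}$ by $V_j$, and also an extension of $V_j'$ by $V_{j-1}'$. Thus
$\Omega V_{j-1}\simeq V_j$ and $\Omega V_j'\simeq V_{j-1}'$. This is
Green's walk around the tree \cite{Gr}. It shows that the least period of
$\one$ is $2n$, so $n=c$ by Theorem \ref{periodic}.
\end{proof}

\section{Lattices over Brauer line orders}

Fix $b\in\O$ with $0<a=\nu(b)<\infty$. Let $Q_n$ be the cyclic quiver with
vertex set $\Z/n\Z$. Write $\epsilon_i$ for the vertex idempotents and $y$
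for the sum of the arrows. We define orders
\[
\Delta_n(b)=\O Q_n/(y^{n+1}-by),\qquad\Gamma_n(b)=\O Q_n/(y^n-b).
\]
Rescaling one arrow by a unit shows that, up to isomorphism, they depend
only on $n$ and $a$.

\begin{lemma}
\label{star}
The non--projective indecomposable lattices over $\Lambda_n(\O,\pi^a)$ are
in bijection with those over $\Delta_n(b)$.
\end{lemma}
\begin{proof}
For $n=1$ the two orders are isomorphic. Let $n\ge2$ and
$\Lambda=\Lambda_n(\O,\pi^a)$. By \cite{Ri1}, the Brauer tree algebra
$k\otimes\Lambda$ has a tilting complex with endomorphism algebra
$kQ_n/(y^{n+1})$. By \cite{Ri2}, it lifts to a tilting complex over
$\Lambda$ whose endomorphism algebra $\Delta$ is an order with reduction
$kQ_n/(y^{n+1})$. The derived equivalence induces an equivalence of the
stable categories of lattices. It remains to identify $\Delta$.

Lift the idempotents and the arrows to $\Delta$. The paths of length at
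most $n$ form an $\O$--basis. Only one of them goes from $i$ to $i+1$, so
$y^{n+1}\epsilon_i=b_iy\epsilon_i$ for some $b_i\in\pi\O$. Computing
$y^{n+2}\epsilon_i$ in two ways, we get
$b_iy^2\epsilon_i=b_{i+1}y^2\epsilon_i$. So all the $b_i$ have a common
value $b'$, and $\Delta=\Delta_n(b')$.

The centre of $\Delta$ has the basis $1,z_1,\dots,z_n$, where
$z_i=(b'-y^n)\epsilon_i$ and $z_iz_j=\delta_{ij}b'z_i$. Its discriminant is
$(b')^{2n}$. The centre of $\Lambda$ has the same description with $\pi^a$
in place of $b'$. As the two centres are isomorphic $\O$--algebras, we have
$\nu(b')=a$.
\end{proof}

Let $\O_i$ be the rank one $\Delta_n(b)$--lattice at the vertex $i$ on
which $y$ acts as zero. We can dispose of these $n$ lattices by doubling
the quiver.

\begin{lemma}
\label{doubling}
The indecomposable $\Delta_n(b)$--lattices other than the $\O_i$ are in
bijection with the indecomposable $\Gamma_{2n}(b)$--lattices.
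\end{lemma}
\begin{proof}
Let $M=\bigoplus_iM_i$ be a $\Delta_n(b)$--lattice. We have
\[
K\otimes M={\rm Ker}(y^n-b)\oplus{\rm Ker}(y).
\]
Let $N_i$ and $F_i$ be the projections of $M_i$ to the two summands, and
put $U_i=M_i\cap N_i$. Then $yN_{i-1}=yM_{i-1}\subset U_i$. So
\[
\Psi(M):\qquad\cdots\to N_{i-1}\xrightarrow{\ y\ }U_i\hookrightarrow N_i
\xrightarrow{\ y\ }U_{i+1}\hookrightarrow\cdots
\]
is a $\Gamma_{2n}(b)$--lattice. The functor $\Psi$ is additive, and it
kills precisely the direct sums of the $\O_i$. Moreover, $M_i$ is the fibre
product of $N_i\to N_i/U_i$ and a surjection $\varphi_i:F_i\to N_i/U_i$,
and the action is given by $y(m,g)=(ym,0)$.

Conversely, all arrows act injectively on a $\Gamma_{2n}(b)$--lattice $X$,
so $X$ can be written in the displayed form. Take for $\varphi_i$ the
projective covers of the $\O$--modules $N_i/U_i$. The fibre products form a
$\Delta_n(b)$--lattice $M(X)$. We have $\Psi M(X)\simeq X$ and
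$M(X\oplus X')\simeq M(X)\oplus M(X')$.

Any surjection from a free $\O$--module is the direct sum of a projective
cover and a zero map. Hence every $M$ with $\Psi(M)\simeq X$ is the direct
sum of $M(X)$ and copies of the $\O_i$. In particular $M(X)$ has the least
rank among these lattices, so it has no summand $\O_i$. Thus $\Psi$ gives
the required bijection.
\end{proof}

The order $\Gamma_{2n}(b)$ is tiled, so its lattice type can be read off
from the criterion of Zavadskij and Kirichenko \cite{ZK}. We give a short
argument instead.

\begin{lemma}
\label{chains}
$\Gamma_{2n}(b)$ has finite lattice type if and only if $(n-1)(a-2)\le1$.
\end{lemma}
\begin{proof}
First assume that $(n-1)(a-2)\ge2$. Then either $n\ge2$ and $a\ge4$, or
$n\ge3$ and $a=3$. A $\Gamma_{2n}(b)$--lattice is the same as a chain
\[
L_0\subset L_1\subset\dots\subset L_{2n-1}\subset\pi^{-a}L_0
\]
of full $\O$--lattices in a $K$--vector space. Let $L$ be a free
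$\O$--module of finite rank. For a subspace $X$ of $L/\pi L$, write
$\hat X$ for its preimage in $L$. In the first case, four subspaces
$X_0,\dots,X_3$ give the chain
\[
\hat X_0\subset\pi^{-1}\hat X_1\subset\pi^{-2}\hat X_2
\subset\pi^{-3}\hat X_3.
\]
In the second case, three pairs of subspaces $X_j\subset Y_j$ give the
chain
\[
\hat X_0\subset\hat Y_0\subset\pi^{-1}\hat X_1\subset\pi^{-1}\hat Y_1
\subset\pi^{-2}\hat X_2\subset\pi^{-2}\hat Y_2.
\]
We repeat the last term until there are $2n$ terms.

These systems of subspaces are representations of quivers of types
$\tilde D_4$ and $\tilde E_6$. Over any field there are indecomposable ones
of arbitrarily large dimension \cite{DR}. If the system is indecomposable
and $L$ has rank greater than one, then the subspaces span $L/\pi L$. An
idempotent endomorphism of the chain therefore preserves $L$, and it
induces $0$ or $1$ on $L/\pi L$. So it is $0$ or $1$. We thus have
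indecomposable lattices of unbounded rank.

Next assume that $(n-1)(a-2)\le1$. Put $A=\O[y]/(y^{2n}-b)$. For an
$A$--lattice $N$, let $\Theta(N)$ be the $\Gamma_{2n}(b)$--lattice with $N$
at every vertex and $y$ on every arrow. A $\Gamma_{2n}(b)$--lattice $M$ is
also an $A$--lattice, and $\Theta(M)$ is the direct sum of the $2n$
rotations of $M$. Hence it is enough to show that $A$ has finite lattice
type for one choice of $b$ with $\nu(b)=a$.

We use the Drozd--Roiter criterion \cite[Chapter 4]{LW}. A reduced complete
local ring $(A,\m_A)$ of dimension one, with normalization $\tilde A$, has
finitely many indecomposable finitely generated torsion--free modules if
and only if $\tilde A$ is generated by three elements over $A$ and
$(\m_A\tilde A+A)/A$ is cyclic. These conditions hold if $A$ has
multiplicity at most two, which is the case treated by Bass.

If $n=1$ or $a\le2$, then $A$ has multiplicity $\min(2n,a)\le2$. It is
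reduced if $K$ has characteristic zero. If $K$ has characteristic $p$, then
one of $\pi^a$ and $\pi^a(1+\pi)$ is not a $p$th power, and this choice of
$b$ makes $A$ reduced.

There remains $(n,a)=(2,3)$. Take $b=\pi^3$ and $z=\pi/y$. Then $z^4=\pi$,
$\tilde A=\O[z]$ and $A=\O[z^3]$. The $A$--module $\tilde A$ is generated
by $1,z,z^2$, and $(\m_A\tilde A+A)/A$ is generated by $z^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $\O$ as in the previous section. If $a=0$, then $\H$ is a product
of matrix algebras over $\O$, so it has finite lattice type. Let $a>0$. By
Corollary \ref{necessary}, we may assume that $a<\infty$ and that (1)
holds. Then Corollary \ref{edges} applies. By Lemmas \ref{star},
\ref{doubling} and \ref{chains}, a block with $n$ edges has finite lattice
type if and only if $(n-1)(a-2)\le1$.

The block of $\one$ has $c$ edges, so (2) is necessary. Conversely, assume
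(2). If $a\le2$, then the inequality holds for every $n$. If $a\ge3$, then
$c\le2$. So every block has $n\le c$, and the inequality holds again.
\end{proof}

\begin{remark}
\label{bad}
In type $B_2$, the character of degree two has Schur element
$2(q+q^{-1})$. If $K$ has characteristic $2$, then $K\otimes\H$ is not
semisimple. So $\H$ has infinite lattice type by Lemma \ref{basic}(1), even
when $a=0$.
\end{remark}

\section{Appendix}

Here we check the two statements which depend on the classification of
finite Coxeter groups. Throughout, $p$ is good and exactly one degree $d$
of $W$ is divisible by $e$. The components of $W$ to which $d$ does not
belong contribute only products of matrix algebras to $\H_R$. So we may
assume that $W$ is irreducible. The degrees are listed in \cite[3.7]{Hu}.

\begin{lemma}
\label{degrees}
If $p>0$, then $ep$ does not divide $d$.
\end{lemma}
\begin{proof}
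Suppose that it does. In each type we reach a contradiction.

\medskip\noindent
Type $A_n$. The integer $e$ is a second degree divisible by $e$.

\medskip\noindent
Types $B_n$ and $D_n$. As $p\ge3$, we have $2e<d$, and $2e$ is a degree.

\medskip\noindent
Type $I_2(m)$ with $m\ge4$. As $p$ does not divide $m$, neither $2$ nor $m$
is divisible by $ep$.

\medskip\noindent
Types $E_n$, $F_4$ and $H_n$. The only degrees which have a good prime as a
proper divisor are $6$ for $H_3$, $10$ and $14$ for $E_7$, and $14$ for
$E_8$. So $e=2$, and $2$ is a second degree divisible by $e$.
\end{proof}

\begin{lemma}
\label{small}
If $c\le2$, then each line in Proposition \ref{blocks} has at most $c$
edges.
\end{lemma}
\begin{proof}
Note that $c=1$ if and only if $e=2$. Type $A_1$ is clear.

\medskip\noindent
Type $I_2(m)$. An inner vertex of a line has degree two, so the two edges
at it are distinct one dimensional modules. Each $T_s$ has eigenvalues $x$
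and $-1$ at this vertex. Hence either edge determines the other, and the
line has at most two edges. If $e=2$, there is only one module of dimension
one, so there is no inner vertex.

\medskip
Now let $W$ have rank at least three. It has a parabolic subgroup of type
$A_1\times A_1$, so it has at least two even degrees. Thus $e\ge3$, $c=2$,
and $e$ divides an entry of the Coxeter matrix. The list of degrees leaves
three possibilities: $e=3$ and $W$ is of classical type or of type $H_3$;
$e=4$ and $W$ is of type $B_3$; or $e=5$ and $W$ is of type $H_3$.

The domain $R/fR$ has characteristic zero, and the image $\zeta$ of $x$ in
it is a primitive $e$th root of unity. Hence our lines are the Brauer trees
of the Hecke algebra with parameter $\zeta$ in characteristic zero, and
their lengths do not depend on $\O$ or $q$. Characters on the same line
have the same central character at $x=\zeta$.

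\medskip\noindent
The case $e=3$. The prime $3$ is good for these groups, so we may take
$\O=\Z_3$ and $q=1$. By Lemma \ref{degrees}, the Sylow $3$--subgroups of
$W$ have order $3$. By Brauer's theory of blocks of defect one, each block
has at most two simple modules.

\medskip\noindent
Type $B_3$ with $e=4$. The characters are labelled by the bipartitions of
$3$. Symmetric polynomials in the Jucys--Murphy elements are central. So
the bipartitions on one line have the same multiset of residues modulo $4$.
Here the node $(i,j)$ has residue $1+j-i$ in the first component and
$2+j-i$ in the second. Among the ten bipartitions, the multisets
$\{0,1,2\}$ and $\{1,2,3\}$ occur three times each. The multisets
$\{0,1,3\}$, $\{0,2,3\}$, $\{1,1,2\}$ and $\{1,2,2\}$ occur once each. So a
line has at most three vertices.

\medskip\noindent
Type $H_3$ with $e=5$. Let $v$ be the square root of $x$ which becomes a
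fifth root of unity modulo $f$. By \cite[\S9.2]{GP}, the central element
$T_{w_0}$ acts on the module labelled by $\chi\in{\rm Irr}\,W$ as the
scalar
\[
\frac{\chi(w_0)}{\chi(1)}\,v^{15+15\chi(s)/\chi(1)}\qquad(s\in S).
\]
Modulo $f$, this is $1$ for four characters, of degrees $1,3,3,4$, and it
is $-1$ for four others of the same degrees. It is neither $1$ nor $-1$ for
the two characters of degree $5$. The sum of the degrees along a line is
twice the sum of the dimensions of its edges, whereas $1+3+3+4$ is odd. So
a line has at most three vertices.
\end{proof}

\end{document}
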